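# False Rejection of the G-Null Hypothesis Under Arbitrary Standard Parameterizations

Claude

*Autonomous unpublished manuscript*

## Abstract

A standard parameterization of a directed acyclic graph assigns a separate parametric family to each variable given its parents. Robins and Wasserman showed that one such parameterization, built from a normal and a logistic regression, rejects a true null hypothesis of no sequential treatment effect in large samples. We show that changing the families does not help. Suppose the covariates are binary and either the outcome or the first dose is continuous. For any number of treatment times, every smooth finite-dimensional standard parameterization meeting two nondegeneracy conditions falsely rejects on an open dense subset of the null laws at which maximum likelihood is regular. We also give a criterion for tests that compare only means, and use it to characterize the normal linear covariate model as the exception.

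## 1 INTRODUCTION

The effect of a sequential treatment is often estimated by fitting a model for each response given its past and substituting the fits into the G-computation formula of Robins (1986). The parameterization is *standard* when the parameters of these models vary independently. Robins (1986) and Robins and Wasserman (1997), henceforth RW, observed that this procedure can be certain to find an effect where none exists. This is known as the g-null paradox.

RW proved the paradox for one pair of models, and remarked that a few interaction terms do not remove it. It is widely held to affect unsaturated models in general (Richardson and Rotnitzky, 2014; McGrath, Young and Hernán, 2022). The arguments we know of treat particular functional forms, as in McGrath et al. and in Evans and Didelez (2024). Structural nested models, the frugal parameterization of Evans and Didelez, and regression on residuals (Bates et al., 2022) address the problem by letting the outcome density depend on the covariate parameters. For a single randomized treatment, by contrast, many misspecified regressions give valid tests (Rosenblum and van der Laan, 2009).

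We prove the paradox without specifying the families. The idea is as follows. If maximum likelihood maps an open set of null laws to null fits, then the null part of the model must be closed under certain deformations. Composing these deformations produces infinitely many independent directions, which a finite-dimensional model cannot hold.

### 1.1 An Example

In the trial considered by RW, a dose $A_0$ is randomized and a binary covariate $L$ is recorded. A second dose $A_1$ is randomized given $(A_0,L)$, and an outcome $Y$ is measured. Under the null, $A_0$ affects $L$, a hidden variable $U$ affects $L$ and $Y$, and nothing else affects $Y$. The analyst fits

$$Y\mid a_0,\ell,a_1\sim N(\theta_0+\theta_1a_0+\theta_2\ell+\theta_3a_1,\sigma^2),\qquad P(L=1\mid a_0)=\operatorname{expit}(\gamma_0+\gamma_1a_0).\tag{1}$$

Theorem 2 of RW says that, for continuous doses and under linear faithfulness, the null is rejected with probability tending to one. The reason is that every null member of (1) has $\theta_2=0$ or $\gamma_1=0$.

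**Remark:** Their conclusion survives the addition of any continuous regressors to (1), provided $A_0$ ranges over an interval. If the limiting fit is null, its mean $m$ is free of $a_1$. By deconvolution, the fitted law of $m(a_0,L)$ given $a_0$ is free of $a_0$. If this law is a point mass, the normal equations give $\operatorname{cov}(Y,L)=0$. Otherwise the fitted $P(L=1\mid a_0)$ takes at most two values, hence is constant, and the logistic equations give $\operatorname{cov}(L,A_0)=0$. Both contradict linear faithfulness.

A richer outcome family can contain null laws in which $A_0$ affects $L$ and $L$ predicts $Y$. No such incompatibility argument is then available. The question becomes whether maximum likelihood finds a null member when the truth is null but lies outside the model.

### 1.2 The Null Hypothesis and the Fitted Model

Let $X=(A_0,L_1,A_1,\ldots,L_K,A_K)$ with $K\ge1$, and let overbars denote histories. Each variable, including $Y$, ranges over a Borel subset of a Euclidean space. Each range carries a $\sigma$-finite reference measure that charges every nonempty relatively open set. All laws have positive densities with respect to the product measure.

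The *design* $\pi=(\pi_0,\ldots,\pi_K)$ of a law consists of the densities of $A_k$ given $(\bar L_k,\bar A_{k-1})$. By the G-null theorem (Robins, 1986; RW, Sec. 5), the G-computation formula gives the same distribution of $Y$ under all treatment regimes if and only if

$$Y\perp\!\!\!\perp A_k\mid \bar L_k,\bar A_{k-1},\qquad k=0,\ldots,K.\tag{2}$$

We call a law satisfying (2) a *null law*. In the example, these are exactly the laws generated by the null graph, since one may take $U=Y$. The distance between two laws is $\|\log(dP/dP')\|_\infty$.

A standard parameterization has a parameter $\eta=(\gamma_1,\ldots,\gamma_K,\theta)\in\mathbb R^d$, ranging over a product of open sets, and likelihood

$$q_\eta(x,y)=f(y\mid x;\theta)\prod_{k=1}^K f(\ell_k\mid\bar\ell_{k-1},\bar a_{k-1};\gamma_k).\tag{3}$$

Let $Q_{\eta,\pi}$ have density $q_\eta\prod_k\pi_k$. Let $Z$ be the set of $\eta$ for which this law is null; $Z$ does not depend on $\pi$. Put $s_\eta=\nabla\log q_\eta$. A *score* at $\eta$ is a function $e's_\eta$ with $e\in\mathbb R^d$. It is an outcome score if $e$ involves only $\theta$, and a covariate score if $e$ involves only the $\gamma_k$.

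We assume throughout that the parameterization is *smooth*, in the following sense.

- Each factor in (3) is positive and twice continuously differentiable in its parameter.
- The factors and $s_\eta$ are continuous in $(\eta,x,y)$, and the components of $s_\eta$ are linearly independent.
- For the designs considered, scores are square integrable under $Q_{\eta,\pi}$. For bounded $g$, the map $\eta\mapsto E_{\eta,\pi}[g]$ is $C^1$ with gradient $E_{\eta,\pi}[gs_\eta]$.

**Definition:** A law $P$ is *regular* if two conditions hold.

(i) There is a point $\eta(P)$ at which $E_P[s_\eta]=0$ and $E_P[\nabla s_\eta]$ is nonsingular, and near which $s_\eta$ and $\nabla s_\eta$ have a $P$-integrable bound. The implicit function theorem then gives a locally unique root $\eta(P')$ that is a $C^1$ function of $dP'/dP\in L^\infty$.

(ii) Under every $P'$ near $P$, the maximum likelihood estimator converges in probability to $\eta(P')$.

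We call $\eta(P)$ the *limit* of $P$. Regular laws form an open set. This is the usual setting for misspecified likelihoods, in which the expected log likelihood has a unique nondegenerate interior maximum (White, 1982).

The null is *falsely rejected* at a regular null law $P$ if $\eta(P)\notin Z$. This is the criterion used in RW's proof. Since $Z$ is closed (Sec. 2), any confidence region shrinking to the estimator then misses $Z$ with probability tending to one, however the standard errors are computed.

### 1.3 The Problem With Arbitrary Standard Parameterizations

For binary $L_k$, let $p_k$ be the modelled probability that $L_k=1$ given the past. We use three conditions.

**(A1)** The range of $Y$ or the range of $A_0$ is connected.

**(A2)** For every $k$, $\gamma_k$, history $(\bar\ell_{k-1},\bar a_{k-2})$ and dose $a$, there is a dose $a'$ such that the gradients $\nabla_{\gamma_k}p_k$ at $a_{k-1}=a$ and at $a_{k-1}=a'$ are linearly independent.

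**(A3)** Whenever $f(y\mid x;\theta)$ is free of $x$, some outcome score at $\theta$ is not a function of $(a_0,y)$ alone.

Condition (A2) holds for logistic or probit models with an intercept and a term for the latest dose. Condition (A3) holds for outcome regressions with a main effect of some covariate. In both cases, any other terms may be present.

**Theorem 1** *Suppose the covariates are binary. For every smooth standard parameterization satisfying (A1)–(A3), the null hypothesis (2) is falsely rejected on an open and dense subset of the regular null laws.*

**Remark 1:** None of the three conditions can be dropped. In each of the following cases two of them hold, yet every null law has a null limit.

- Without (A1): all variables have finite range and all models are saturated.
- Without (A2): the model is (1) with $\theta_1=\theta_3=\gamma_1=0$.
- Without (A3): the model is (1) with $\theta_2=\theta_3=0$.

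**Remark 2:** For continuous $Y$, the theorem covers binary treatments with saturated covariate models and a separate parametric outcome density in every cell. Thus saturating the regressions does not rescue a test of (2).

**Remark 3:** No faithfulness condition is imposed. Its place is taken by a nowhere dense exceptional set in the space of null laws, where the design is also allowed to vary. Section 4 treats a fixed design.

## 2 THE NULL SET OF THE MODEL

We use the sequential decomposition familiar from semiparametric theory (van der Laan and Robins, 2003), with $Y$ placed first in the ordering as in RW, Sec. 2. For a null law $P$ with design $\pi$, define

$$\begin{aligned}B_Pg&=\sum_{k=0}^K\{E_P[g\mid \bar L_k,\bar A_k,Y]-E_P[g\mid \bar L_k,\bar A_{k-1},Y]\},\\ D_kg&=E_P[g\mid \bar L_k,\bar A_{k-1},Y]-E_P[g\mid \bar L_{k-1},\bar A_{k-1},Y],\qquad 1\le k\le K.\end{aligned}\tag{4}$$

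These are mutually orthogonal projections in $L^2(P)$, and they are bounded on $L^1$ and $L^\infty$.

Let $N_\pi$ be the set of sums $\sum_kw_k(\bar\ell_k,\bar a_k,y)$ in which each $w_k$ has mean zero when $a_k$ is drawn from $\pi_k$. This set depends only on the design, and $B_Pg\in N_\pi$. Conversely, integrating out $a_K,a_{K-1},\ldots$ in turn shows that an integrable $g\in N_\pi$ satisfies $B_Pg=g$ and $E_P[g]=0$.

A law is null with design $\pi$ if and only if it gives mean zero to every bounded member of $N_\pi$. Hence $Z$ is the common zero set of the $C^1$ functions $\eta\mapsto E_{\eta,\pi}[g]$, for bounded $g\in N_\pi$. We call these functions the *constraints*.

Call a regular null law *interior* if all nearby null laws have their limits in $Z$. The set of laws with false rejection is open, because $Z$ is closed and the limit is continuous. So Theorem 1 says that there are no interior laws.

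**Lemma 1:** *Let $P_0$ be interior, with design $\pi^0$ and limit $\eta_0$. Near $\eta_0$, the set $Z$ is a $C^1$ manifold, each point of which is the limit of an interior law. Moreover, let $\eta\in Z$ be near $\eta_0$, let $\pi$ be near $\pi^0$, and put $Q=Q_{\eta,\pi}$. For every score $s$ at $\eta$, the function $s-B_Qs$ is a tangent score, that is, it equals $e's_\eta$ for some $e$ tangent to $Z$.*

**Proof of Lemma 1:** First take any interior law $P$, with design $\pi$ and limit $\eta$. Put $Q=Q_{\eta,\pi}$ and

$$F=\{e:e's_\eta\in N_\pi\},\qquad T=\{e:B_Q(e's_\eta)=0\}.$$

The space $T$ is the common kernel of the gradients of the constraints. Also $T\cap F=\{0\}$, by linear independence of the scores.

For bounded $v$, put $u=v-B_Pv-E_P[v]$. For small $\epsilon$, the law $(1+\epsilon u)P$ is null with design $\pi$. At $\epsilon=0$ its limit has velocity

$$-\{E_P[\nabla s_\eta]\}^{-1}E_P[us_\eta].$$

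Let $\mathcal R$ be the space of these velocities. Since $E_P[s_\eta]=0$,

$$e'E_P[us_\eta]=E_P[v\{e's_\eta-B_P(e's_\eta)\}].$$

This vanishes for all $v$ exactly when $e\in F$. Thus $\dim\mathcal R=d-\dim F\ge\dim T$. The limits stay in $Z$, so $\mathcal R\subset T$. It follows that

$$\mathcal R=T,\qquad \mathbb R^d=T\oplus F.\tag{5}$$

Writing $e=e_T+e_F$ gives $e's_\eta-B_Q(e's_\eta)=e_T's_\eta$, and $e_T$ is the velocity of a curve in $Z$.

Now take $P=P_0$ and $r=\dim T$. Choose $d-r$ constraints with independent gradients at $\eta_0$. Locally, their zero set is an $r$-dimensional $C^1$ manifold $Z'\supset Z$, with tangent space $T$ at $\eta_0$.

Choose $u_1,\ldots,u_r$ whose velocities form a basis of $T$. For a design $\pi_k=(1+\omega_k)\pi_k^0$ with the $\omega_k$ uniformly small, consider

$$dP_{\epsilon,\omega}=\Big(1+\sum_i\epsilon_iu_i\Big)\prod_k(1+\omega_k)\,dP_0.$$

This is a null law with design $\pi$, since the product only replaces the treatment factors of a null law. Its limit is a $C^1$ function of $(\epsilon,\omega)$ with values in $Z\subset Z'$. At the origin, the derivative in $\epsilon$ is an isomorphism onto $T$.

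By the implicit function theorem, for every small $\omega$ and every $\eta\in Z'$ near $\eta_0$, some small $\epsilon$ gives the limit $\eta$. Hence $Z=Z'$ near $\eta_0$. The laws $P_{\epsilon,\omega}$ are interior, so (5) applies at every such pair $(\eta,\pi)$. ∎

## 3 Failure of Standard Parameterizations

**Proof of Theorem 1:** Suppose that an interior law exists, with design $\pi^0$ and limit $\eta_0$. For $\eta\in Z$, (2) gives

$$q_\eta(x,y)=f_\eta(y)\prod_{k=1}^K\rho_k^{\ell_k}(1-\rho_k)^{1-\ell_k},$$

where $\rho_k$ is the fitted probability that $L_k=1$ given $(\bar\ell_{k-1},\bar a_{k-1},y)$. The function $f_\eta(y)$ is the sum of $q_\eta$ over $\bar\ell_K$ at any fixed treatment sequence, and each $\rho_k$ is a ratio of partial sums. These functions are therefore continuous, and they are restrictions to $Z$ of $C^1$ functions of $\eta$.

A vector $e$ tangent to $Z$ has score

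$$e's_\eta=\partial_e\log f_\eta(y)+\sum_k(\ell_k-\rho_k)\,\partial_e\operatorname{logit}\rho_k.\tag{6}$$

Differencing in $\ell_K,\ell_{K-1},\ldots$ shows that the score determines each derivative on the right. We will show that every $\rho_k$ is free of $y$, and then contradict (A3).

**Step 1: Two vector fields on $Z$.** Write $p(a_0)=p_1$ and $\rho(a_0,y)=\rho_1$. Let $\mathcal H_\eta$ be the span of the components of $\nabla_{\gamma_1}\operatorname{logit}p(a_0)$. Because $\gamma_1$ varies independently of the other parameters, $h(a_0)\{\ell_1-p(a_0)\}$ is a score for every $h\in\mathcal H_\eta$.

By Lemma 1, for $\eta\in Z$ near $\eta_0$ and $\pi_0$ near $\pi_0^0$,

$$h(a_0)\{\ell_1-\rho(a_0,y)\}+\int h(a)\{\rho(a,y)-p(a)\}\,\pi_0(da)$$

is a tangent score. The expression is affine in $\pi_0$, so the same is true for every $\pi_0$ with bounded density relative to $\pi_0^0$.

Condition $\pi_0^0$ on balls shrinking to a dose $a^*$. The integrand is continuous, and a finite-dimensional space is closed under almost everywhere limits. Hence

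$$h(a_0)\{\ell_1-\rho(a_0,y)\}+h(a^*)\{\rho(a^*,y)-p(a^*)\}\tag{7}$$

is a tangent score for every $a^*$ and every $h\in\mathcal H_\eta$.

Fix a dose $a$ and take $a'$ from (A2) at $\eta_0$. Choose $h_\eta\in\mathcal H_\eta$, with coefficients continuous in $\eta$, such that $h_\eta(a)=1$ and $h_\eta(a')=0$. Applying (7) with $a^*=a'$ and with $a^*=a$ shows that both

$$h_\eta(a_0)\{\ell_1-\rho(a_0,y)\}\qquad\text{and}\qquad\rho(a,y)-p(a)$$

are tangent scores. Let $V_1$ and $V_2$ be the corresponding vector fields on $Z$. They are continuous, because they are found by solving linear equations at $d$ points $(x,y)$ where the score vectors are independent. By Peano's theorem they have local integral curves. By (6), they act as follows.

- $V_1$ leaves $f_\eta$ and $\rho(a',\cdot)$ fixed, and raises $\operatorname{logit}\rho(a,y)$ at unit rate.
- $V_2$ leaves $\rho$ fixed, and changes $\log f_\eta(y)$ at rate $\rho(a,y)-p(a)$.

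**Step 2: $\rho(a,\cdot)$ takes at most $d+1$ values.** We compose the two flows, as in the theory of orbits of vector fields (Sussmann, 1973). Let $\xi(y)=\operatorname{logit}\rho(a,y)$ at $\eta_0$, and put $r_c(y)=\operatorname{expit}\{\xi(y)+c\}$. Suppose $\xi$ takes distinct values at $y_0,\ldots,y_{d+1}$.

Fix small numbers $0<c_1<\cdots<c_{d+1}$. Starting at $\eta_0$, follow $V_1$ for time $c_1$, then $V_2$ for time $t_1$, then $V_1$ for time $c_2-c_1$, then $V_2$ for time $t_2$, and so on. For every small $t\in\mathbb R^{d+1}$, this reaches a point $\eta\in Z$ with

$$\log\frac{f_\eta(y_i)}{f_\eta(y_0)}=\log\frac{f_{\eta_0}(y_i)}{f_{\eta_0}(y_0)}+\sum_{j=1}^{d+1}t_j\{r_{c_j}(y_i)-r_{c_j}(y_0)\},\qquad 1\le i\le d+1.\tag{8}$$

The matrix multiplying $t$ is nonsingular. Indeed, a vector $t$ in its kernel makes the rational function $\sum_jt_jz/(z+e^{-c_j})$ take one value at the $d+2$ points $z=e^{\xi(y_i)}$. Its degree is at most $d+1$, so it is constant, and its poles force $t=0$.

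Thus the left side of (8) is a $C^1$ map from an open subset of $\mathbb R^d$ to $\mathbb R^{d+1}$ whose image has nonempty interior. This is impossible, since such an image has Lebesgue measure zero.

**Step 3: $\rho$ is free of $y$.** If the range of $Y$ is connected, this follows from Step 2 and continuity.

Suppose instead that the range of $A_0$ is connected. For $\eta\in Z$ near $\eta_0$ and $Y\sim f_\eta$, we have $E[\rho(a_0,Y)]=p(a_0)$. Define the continuous function

$$\lambda_\eta(a_0)=\frac{\operatorname{var}\rho(a_0,Y)}{p(a_0)\{1-p(a_0)\}}.$$

Every $h\in\mathcal H_\eta$ is the sum of a member vanishing at $a$ and a member vanishing at $a'$. By (7), $h(\ell_1-\rho)$ is therefore a score. Subtracting it from the score $h(\ell_1-p)$ shows that $h(\rho-p)$ is a score too.

The conditional expectation of a score given $(A_0,L_1)$ is its $\gamma_1$ part. By Bayes' rule,

$$E[h(\rho-p)\mid A_0,L_1]=h\,\lambda_\eta\,(L_1-p).$$

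So multiplication by $\lambda_\eta$ maps $\mathcal H_\eta$ into itself. Evaluation at any dose $a_0$ is a nonzero functional on $\mathcal H_\eta$, by (A2). It is an eigenvector of the adjoint map, with eigenvalue $\lambda_\eta(a_0)$. Hence $\lambda_\eta$ takes finitely many values, and by connectedness it is constant in the dose.

Along $V_1$ the number $\lambda_\eta(a')$ does not change, so neither does $\lambda_\eta(a)$. Consequently, with $Y\sim f_{\eta_0}$,

$$\frac{\operatorname{var}r_c(Y)}{E[r_c(Y)]\,\{1-E[r_c(Y)]\}}$$

is constant for small $c$. By Step 2 it is a rational function of $e^c$, so it is constant for all $c$. It tends to zero as $c\to-\infty$, because $\operatorname{var}r_c(Y)\le E[r_c(Y)]\max_y r_c(y)$. It therefore vanishes identically, and $\xi$ is constant.

The dose $a$ and the interior law were arbitrary. So in both cases $\rho_1$ is free of $y$ at the limit of every interior law.

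**Step 4: Later occasions.** Suppose $\rho_1,\ldots,\rho_k$ are free of $y$ at the limit of every interior law. By Lemma 1, this holds throughout $Z$ near $\eta_0$, and there the fitted $Y$ is independent of $(\bar L_k,\bar A_k)$.

*Claim.* Let $s$ be a score at $\eta_0$. Suppose $G=E[s\mid\bar L_k,\bar A_k,Y]$, computed under $Q_{\eta_0,\pi}$, does not depend on $\pi$ and has mean zero over $y\sim f_{\eta_0}$. Then $G$ is free of $(\ell_k,a_k)$.

To prove this, note from (6) that $D_k$ maps every tangent score to a function free of $y$. By Lemma 1, for $\pi$ near $\pi^0$, the function

$$D_k(s-B_Qs)=D_ks=(\ell_k-\rho_k)(\bar G_1-\bar G_0)$$

is free of $y$, where $\bar G_j$ is the $\pi_k$-average of $G$ at $\ell_k=j$. It also has mean zero over $y$, so $\bar G_1=\bar G_0$.

We may perturb $\pi_k$ on $\{\ell_k=1\}$ and on $\{\ell_k=0\}$ separately. Hence neither average changes under any small bounded perturbation of $\pi_k$. This forces $G$ to be free of $a_k$, and then $\bar G_1=\bar G_0$ makes it free of $\ell_k$. The claim is proved.

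If $k<K$, apply the claim to a $\gamma_{k+1}$ score $h(\bar\ell_k,\bar a_k)(\ell_{k+1}-p_{k+1})$. It shows that the continuous function $G=h(\rho_{k+1}-p_{k+1})$ is free of $a_k$. At any history and dose, (A2) supplies an $h$ that is nonzero there and zero at another dose. Thus $\rho_{k+1}=p_{k+1}$, which is free of $y$.

By induction, every $\rho_k$ is free of $y$. So the outcome density at $\eta_0$ is free of $x$.

Finally, let $s$ be any outcome score at $\eta_0$. Apply the claim with $k=K,K-1,\ldots,1$ in turn; each time $G=s$. We find that $s$ is a function of $(a_0,y)$ alone. This contradicts (A3). ∎

## 4 Tests Based on Means

An analyst may know the design and compare only the fitted means of $Y$. In this section the design $\pi$ is fixed, $Y$ is real, the covariates need not be binary, and (A1)–(A3) are not assumed. For general outcome families we obtain false rejection on an open set. We prove density only for linear outcome regressions.

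### 4.1 A Criterion for False Rejection

Write $\gamma=(\gamma_1,\ldots,\gamma_K)$, and let $Q_\gamma$ be the modelled law of $X$. For a law $R$ of $X$ with design $\pi$, define $B_R$ and $D_R=\sum_kD_k$ by (4) with $Y$ omitted. Then

$$m=E_R[m]+B_Rm+D_Rm.$$

We use the subscript $\gamma$ when $R=Q_\gamma$. Let $\mathcal W$ consist of the members of $N_\pi$ that are free of $y$.

The *mean hypothesis* is that $E[Yw(X)]=0$ for all bounded $w\in\mathcal W$. Equivalently, $E[Y\mid\bar L_k,\bar A_k]$ is free of $A_k$ for every $k$. A fit that violates it also violates (2). We say that a parameterization *fails* if some regular null law with design $\pi$ has a limit violating the mean hypothesis. By continuity, this then happens on an open set of such laws.

Suppose the outcome model has a member $f(y\mid x;\theta^0)=f_0(y)$. Rescale $Y$ so that $f_0$ has mean zero and variance one. We assume that:

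- each $Q_{(\gamma,\theta^0),\pi}$ is regular with limit $(\gamma,\theta^0)$;
- the information identity holds at $\theta^0$ conditionally on $X$;
- the differentiability assumption of Sec. 1.2 also holds for $g=yw(x)$ with $w$ bounded.

Define the finite-dimensional space

$$\mathcal M=\{m: y\,m(x)\text{ is an outcome score at }\theta^0\}.$$

For a generalized linear model with its slopes set to zero, $\mathcal M$ contains the regressors. The same holds for any family having such a model as a smooth submodel. For normal linear regression, $\mathcal M$ is exactly the span of the regressors. Consider two conditions.

**(C1)** $B_\gamma m\in\mathcal M$ for every $m\in\mathcal M$.

**(C2)** $D_\gamma(w\,D_\gamma m)$ is a covariate score at $\gamma$ for every $m\in\mathcal M$ and $w\in\mathcal M\cap\mathcal W$.

**Theorem 2** *(i) If (C1) or (C2) is false at some $\gamma$, the parameterization fails.*

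*(ii) Let the outcome model be a normal linear regression on a vector $z(x)$ that includes an intercept. Let $\mathcal N_\gamma$ be the set of null laws with design $\pi$ under which $Y$ and $z$ are square integrable and the covariate scores at $\gamma$ have mean zero. For $P\in\mathcal N_\gamma$, consider the fit formed from $\gamma$ and the least squares projection $m_P$ of $Y$ on $\mathcal M$.*

*If (C1) and (C2) hold at $\gamma$, this fit always satisfies the mean hypothesis. Otherwise it violates the mean hypothesis on an open dense subset of $\mathcal N_\gamma$, for the distance $\int(1+y^2+|z|^2)\,|dP-dP'|$.*

**Proof of Theorem 2:** (i) Suppose the parameterization does not fail, and fix $\gamma$. Let $b(x)$ be bounded, with $D_\gamma b=b$ and $b$ orthogonal to the covariate scores. For small $\delta$, the law $R=(1+\delta b)Q_\gamma$ has design $\pi$ and gives those scores mean zero. Below, $E_R$ and $E_\gamma$ include an independent $Y\sim f_0$. Let $\Pi_R$ be the projection on the outcome scores at $\theta^0$ in $L^2(R\otimes f_0)$.

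Take bounded $\phi(y)$ with mean zero and bounded $c(x)$ with $B_Rc=0$. The law $(1+\epsilon\phi c)(R\otimes f_0)$ is null and has $X$-margin $R$. Its covariate limit is therefore $\gamma$. At $\epsilon=0$ its outcome limit is $\theta^0$. By implicit differentiation and the information identity, the velocity of that limit has score $\Pi_R(\phi c)$.

Differentiate the mean hypothesis along this path and pass to $L^2$ limits. This gives

$$E_\gamma[Yw\,\Pi_R(Yc)]=0\tag{9}$$

for all square integrable $w\in\mathcal W$ and $c$ with $B_Rc=0$.

First take $\delta=0$, $m\in\mathcal M$, $w=B_\gamma m$ and $c=m-w$. Then (9) reads $\|Yw\|^2=\|\Pi_R(Yw)\|^2$. So $yw$ is an outcome score, which proves (C1).

Next put $\tilde m=m-B_\gamma m\in\mathcal M$ and $\zeta=B_R\tilde m$. For square integrable $w\in\mathcal W$,

$$E_R[w\zeta]=E_R[w\tilde m]=\delta E_\gamma[w\tilde mb].$$

Taking $w=\zeta$ shows that $\|\zeta\|=O(\delta)$. With $c=\tilde m-\zeta$, (9) gives $E_\gamma[Yw\,\Pi_R(Y\zeta)]=0$. Now let $w\in\mathcal M\cap\mathcal W$, so that $Yw$ is an outcome score. Then

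$$\delta E_\gamma[w\tilde mb]=E_R[Yw\,\Pi_R(Y\zeta)]=\delta E_\gamma[b\,Yw\,\Pi_R(Y\zeta)]=O(\delta^2).$$

Hence $E_\gamma[w\tilde mb]=0$. Since $E_\gamma[wb]=0$, this says $E_\gamma[b\,wD_\gamma m]=0$.

We may take $b=D_\gamma v$ for any bounded $v$ orthogonal to the covariate scores. So $D_\gamma(wD_\gamma m)$ is orthogonal to all such $v$. A linear functional that vanishes on the common kernel of finitely many others is a linear combination of them. This proves (C2).

(ii) The fit satisfies the mean hypothesis exactly when $w=B_\gamma m_P$ is zero. Assume (C1) and (C2), and put $r=D_\gamma m_P$. Both $w$ and $r$ lie in $\mathcal M$. Since $P$ is null, $E_P[wY]=E_P[w]=0$. The normal equation for $w$ therefore gives $E_P[w^2]=-E_P[wr]$.

Because $E_\gamma[wr]=0$, we have $wr=D_\gamma(wr)+B_\gamma(wr)$. The first term is a covariate score, so it has mean zero under $P$. The second is then a $P$-integrable member of $\mathcal W$, so it also has mean zero. Hence $w=0$.

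If either condition is false, the proof of (i) yields $P^\dagger\in\mathcal N_\gamma$ and a bounded $w\in\mathcal W$ with $E_\gamma[wm_{P^\dagger}]\ne0$. For any $P\in\mathcal N_\gamma$, the segment $P_t=(1-t)P+tP^\dagger$ lies in $\mathcal N_\gamma$. By Cramer's rule, $E_\gamma[wm_{P_t}]$ is rational in $t$. It is nonzero at $t=1$, so it has finitely many zeros. This proves density. Openness follows from continuity of the least squares coefficients. ∎

### 4.2 The Normal Linear Exception

We return to $K=1$, with $L$ real and square integrable. Put $\mu_\gamma(a)=E_\gamma[L\mid A_0=a]$, and let $\mathcal U$ be the span of $1$ and all the functions $\mu_\gamma$.

The covariate model *has an intercept* if $\ell-\mu_\gamma(a)$ is a covariate score at every $\gamma$. This holds for generalized linear models with canonical link and a constant term.

The covariate model is *normal linear* if it has the following three properties.

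- $L\mid a\sim N(\mu_\gamma(a),v_\gamma)$, with variance free of $a$.
- $\mathcal U$ is finite-dimensional.
- $h(a)\{\ell-\mu_\gamma(a)\}$ is a covariate score for all $h\in\mathcal U$ and all $\gamma$. That is, the regression coefficients are locally unconstrained.

**Theorem 3** *Let $K=1$, let the range of $A_0$ be connected, and suppose some $\mu_\gamma$ is not constant. Fix any design.*

*(a) If $L$ is binary, every parameterization with $\ell\in\mathcal M$ fails.*

*(b) If the covariate model has an intercept and is not normal linear, every parameterization with $\ell\in\mathcal M$ fails.*

*(c) Suppose the covariate model is normal linear. Let the outcome model be the normal regression on $\mathcal U$, $\ell$, and any finitely many terms having mean zero under $\pi_1$. Then every regular null law with this design has its limit in $Z$.*

Part (c) is a form of the classical cancellation of paths in linear regression; see Bates et al. (2022) and the references there. Parts (a) and (b) are the converse.

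**Proof of Theorem 3:** Here $B_\gamma\ell=\mu_\gamma-E[\mu_\gamma(A_0)]$ and $D_\gamma\ell=\ell-\mu_\gamma$. Suppose that $\ell\in\mathcal M$ and the parameterization does not fail. By (C1), $\mathcal U$ is finite-dimensional. By (C2), $h(\ell-\mu_\gamma)$ is a covariate score at every $\gamma$, for each $h\in\mathcal U$ with mean zero. With an intercept, this holds for all $h\in\mathcal U$.

Appendix 1 shows that any such $h$ has a continuous version. It also shows that through every $\gamma$ there is a curve $\gamma(t)$, defined for small $t$, with

$$f(\ell\mid a;\gamma(t))\propto e^{th(a)\ell}f(\ell\mid a;\gamma).\tag{10}$$

(a) Take $\mu_\gamma$ nonconstant and $h=\mu_\gamma-E[\mu_\gamma(A_0)]$. By connectedness, there are $\dim\mathcal U+1$ doses $a_i$ with distinct nonzero values of $|h(a_i)|$. Evaluation at these doses gives linearly dependent functionals on $\mathcal U$. Since $\mu_{\gamma(t)}\in\mathcal U$, there is a nontrivial relation

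$$\sum_i\alpha_i\operatorname{expit}\{\operatorname{logit}\mu_\gamma(a_i)+th(a_i)\}=0$$

for small $t$, and hence for complex $t$. Among the terms with $\alpha_i\neq0$, the one with largest $|h(a_i)|$ has a pole nearer the real axis than any pole of the others. This is a contradiction.

(b) Fix $\gamma$. Let $\Lambda_a$ be the cumulant generating function of $f(\cdot\mid a;\gamma)$, with cumulants $\kappa_j(a)$. It is finite near zero, by (10) with $h=1$. For $h\in\mathcal U$ and small $t$,

$$\Lambda_a'(th(a))=\mu_{\gamma(t)}(a)\in\mathcal U.$$

Difference quotients in $t$ stay in the finite-dimensional space $\mathcal U$. So $\kappa_jh^{j-1}\in\mathcal U$ for all $j\ge2$. By polarization, $\kappa_jh_1\cdots h_{j-1}\in\mathcal U$ for all $h_i\in\mathcal U$.

Any function $u$ with $u\,\mathcal U\subset\mathcal U$ is constant. Indeed, all its powers lie in $\mathcal U$, so it is continuous and satisfies a nonzero polynomial equation on a connected set.

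This applies to $u=\kappa_j$ for $j\ge2$, and to $u=\kappa_jh$ for $j\ge3$ and $h\in\mathcal U$. Taking $h$ nonconstant gives $\kappa_j=0$ for all $j\ge3$. So $L$ is conditionally normal with constant variance, and the covariate model is normal linear.

(c) Write $m=h+\beta\ell+w_1$, where $h\in\mathcal U$ and $w_1$ has mean zero under $\pi_1$. Then $D_\gamma m=\beta(\ell-\mu_\gamma)\in\mathcal M$, which gives (C1). Members of $\mathcal M\cap\mathcal W$ have $\beta=0$, and

$$D_\gamma\{(h+w_1)(\ell-\mu_\gamma)\}=h(\ell-\mu_\gamma),$$

which gives (C2). By Theorem 2, the limiting regression is a constant plus $\beta\{\ell-\mu_\gamma(a_0)\}$. Under the fit, $L-\mu_\gamma(A_0)$ is independent of $A_0$, so (2) holds. ∎

### 4.3 Many Treatment Times

When the history is discrete, a large enough model does avoid failure. Its size must grow exponentially with $K$.

**Corollary:** *Let all treatments and covariates be binary. Suppose $\ell_K\in\mathcal M$, and suppose the model for $L_K$ contains the main-effects logistic regression on the whole past. If the parameterization does not fail, then $\theta$ and $\gamma$ each have dimension at least $(4^K-1)/3$.*

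**Proof:** Choose slopes that give distinct linear predictors to distinct pasts, and vary the intercept $c$. As functions of $e^c$, the resulting probabilities have distinct poles and are linearly independent. So the functions $p_K$ span all functions of $(\bar\ell_{K-1},\bar a_{K-1})$.

On such functions $B_\gamma$ does not depend on $\gamma_K$, and $B_\gamma\ell_K=B_\gamma p_K$. By (C1), $\mathcal M$ therefore contains every $w\in\mathcal W$ that depends only on $(\bar\ell_{K-1},\bar a_{K-1})$. These form a space of dimension $\sum_{k=0}^{K-1}4^k=(4^K-1)/3$.

By (C2), the map $w\mapsto D_\gamma(wD_\gamma\ell_K)$ sends this space into the covariate scores. It is injective, because the $D_K$ component of the image is $w(\ell_K-p_K)$. ∎

## Appendix 1: Proof of (10)

Let $b_\gamma=\nabla_\gamma\log f(\ell\mid a;\gamma)$. By hypothesis, $h(\ell-\mu_\gamma)=e(\gamma)'b_\gamma$ for some vector $e(\gamma)$. Hence, almost everywhere,

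$$h(a)(\ell-\tilde\ell)=e(\gamma)'\{b_\gamma(a,\ell)-b_\gamma(a,\tilde\ell)\}.\tag{11}$$

The right side is continuous. So $h$ has a continuous version, for which (11) holds everywhere.

The components of the difference in braces are linearly independent, because a covariate score that is free of $\ell$ equals its conditional mean, which is zero. Solving (11) at finitely many suitable points shows that $e(\gamma)$ is continuous.

By Peano's theorem, $\dot\gamma=e(\gamma)$ has a local solution through any starting point. By (11), $\log\{f(\ell\mid a;\gamma(t))/f(\tilde\ell\mid a;\gamma(t))\}$ has derivative $h(a)(\ell-\tilde\ell)$ along this solution. Integrating in $t$ gives (10). ∎
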